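# The Exact Complexity of Matrix Rigidity in Characteristic Zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Matrix Rigidity, the input is a rational matrix and integers $r,k$, and the question is whether changing at most $k$ entries can reduce the rank to at most $r$. It has been open whether this problem is decidable when the new entries must be rational. Using the recent negative solution of Hilbert's tenth problem over $\mathbb Q$, we show that it is undecidable, even for $r=2$ and matrices of one fixed size. Over the reals, the problem is $\exists\mathbb R$-complete for $r=2$. We solve the real problem deterministically in time $(r+k)^{O(\min\{k,\,r^{3/2}\sqrt k\})}L^{O(1)}$ on inputs of $L$ bits, improving the previous bound $2^{O(rk\log(rk))}L^{O(1)}$. Under the Exponential Time Hypothesis (ETH), our exponent is optimal up to a constant factor for $r=O(k^\alpha)$ and every rational $0\le\alpha<1/3$, and no algorithm is subexponential in $k$ at $\alpha=1/3$. Under randomized ETH, computing the rigidity of an $n\times n$ matrix cannot be done in time $2^{o(n^2)}L^{O(1)}$, which matches exhaustive search.

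## 1 Introduction

A matrix of high rank may owe its rank to a few entries. Valiant [21] called the number of entries that must be changed to bring the rank down to $r$ the *rigidity* of the matrix. He showed that sufficiently rigid linear maps have no linear circuits of linear size and logarithmic depth. The same quantity is the objective of $\ell_0$-low-rank approximation and of worst-case robust principal component analysis.

Let $\|E\|_0$ denote the number of nonzero entries of $E$. For a field $F$ of characteristic zero and $A\in\mathbb Q^{m\times n}$, define
$$
\operatorname{Rig}_F(A,r)=\min\{\|A-B\|_0 : B\in F^{m\times n},\ \operatorname{rank}B\le r\}.
$$
*Matrix Rigidity over $F$* asks, given $A$ and positive integers $r\le\min\{m,n\}$ and $k\le mn$, whether $\operatorname{Rig}_F(A,r)\le k$. We write $L$ for the bit length of the input, and running times count bit operations.

Mahajan and Sarma [15] study the complexity of this problem and of several variants. Deshpande [6] proves that its analogue over finite fields is NP-complete, and Gillis and Vavasis [10] prove NP-hardness over $\mathbb R$ for $r=1$. The survey of Ramya [18] records that the problem is in PSPACE over $\mathbb R$ and is not known to be decidable over $\mathbb Q$. More is known when the positions of the unknown entries are given. Buss et al. [4] show that minimizing the rank of a matrix of constants and repeated variables is as hard as solving polynomial equations. Shitov [19] proves the same for completing a partial matrix to rank three.

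On the algorithmic side, Fomin et al. [9] solve the real problem in time $2^{O(rk\log(rk))}L^{O(1)}$. They also give an algorithm that is subexponential in $k$ for fixed rank over a fixed finite field. Fomin, Golovach, and Panolan [8] obtain time $2^{O(r^{3/2}\sqrt{k\log k})}L^{O(1)}$ over $\mathbb F_2$. These subexponential algorithms use the fact that a low-rank matrix over a small field has few distinct rows, which fails over $\mathbb R$. Cohen-Addad et al. [5] give a PTAS over $\mathbb R$ for fixed rank. We settle the decidability question over $\mathbb Q$ and determine the exponent of the exact problem over $\mathbb R$ and $\mathbb C$.

### 1.1 Our results

Our first result shows that rigidity can express arbitrary polynomial equations.

**Theorem 1 (Undecidability).**

(a) *For every field $F$ of characteristic zero, Matrix Rigidity over $F$ is polynomial-time equivalent to deciding whether a system of polynomial equations with integer coefficients has a solution in $F$. This remains true for $r=2$.*

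(b) *There are absolute constants $n_0,k_0$ such that no algorithm decides, given $A\in\mathbb Z^{n_0\times n_0}$, whether $\operatorname{Rig}_{\mathbb Q}(A,2)\le k_0$.*

By part (a), the real problem is $\exists\mathbb R$-complete. Part (a) also transfers to rigidity the undecidability of Hilbert's tenth problem over $\mathbb Q$, established in the recent preprint [17]. Part (b) uses the stronger theorem of Bhargava and Burungale [3] that $\mathbb Z$ is Diophantine in $\mathbb Q$. It implies that no algorithm approximates $\operatorname{Rig}_{\mathbb Q}(A,2)$ within a factor $1+1/(k_0+1)$, in contrast with the PTAS over $\mathbb R$. Rank two is best possible, since the case $r=1$ is decidable (Section 2.2).

The second result is an exact algorithm that is subexponential in $k$.

**Theorem 2 (Subexponential algorithm).** *For $F\in\{\mathbb R,\mathbb C\}$, Matrix Rigidity over $F$ can be solved deterministically in time*
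$$
(r+k)^{O(\min\{k,\ r^{3/2}\sqrt k\})}\,L^{O(1)}.
$$

For $r\le 3k^\alpha$ with $\alpha<1/3$, this bound is $2^{O(k^{(1+3\alpha)/2}\log k)}L^{O(1)}$. Each factor in this exponent is necessary, including the logarithm.

**Theorem 3 (Optimal exponent).** *Assume ETH, and let $F\in\{\mathbb R,\mathbb C\}$. For every rational $0\le\alpha<1/3$, the instances with $r\le3k^\alpha$ cannot be solved in time $2^{o(k^{(1+3\alpha)/2}\log k)}L^{O(1)}$. The instances with $r\le 3k^{1/3}$ cannot be solved in time $2^{o(k)}L^{O(1)}$.*

Finally, we determine the exponent in terms of the matrix size. Randomized ETH is the version of ETH for randomized algorithms with bounded error.

**Theorem 4 (Optimality of exhaustive search).** *For $F\in\{\mathbb R,\mathbb C\}$, Matrix Rigidity on $n\times n$ matrices can be solved in time $2^{O(n^2)}L^{O(1)}$. Under randomized ETH, it cannot be solved in time $2^{o(n^2)}L^{O(1)}$.*

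### 1.2 Technical overview

**Undecidability.** We encode addition and multiplication of nonzero numbers by inner products in the plane. This gives a rank-two version of Shitov's theorem [19] in characteristic zero. We then replicate the rows and columns and fill the missing positions from a Cauchy matrix. If no completion exists, many specified entries must change. We show this by choosing one random representative from each group of copies, as Fan [7] does for Euclidean metric repair. The untouched minor argument [20] shows that too few Cauchy entries can be kept to compensate.

**The algorithm.** Call a row or column light if at most $\tau$ of its entries change. A basis of the light rows is known up to $r\tau$ values, and so is a basis of the light columns. We treat these values as real variables and place each light row and column by local optimization. Fan [7] uses such symbolic references for additive approximation. Here they give an exact answer, through two enumerations of zero patterns. The first has many polynomials in few variables, and the second has few polynomials in more variables. Their exponents are of order $r^2\tau$ and $rk/\tau$, which balance at $\tau=\sqrt{k/r}$.

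**Lower bounds.** We encode Subset Sum in the problem of fitting a matrix by $XG+HY$, where $G$ and $H$ are given. The matrix has about $\sqrt{rk}$ rows and $\sqrt{k/r}$ columns. Each row makes about $r$ choices of $\Theta(\log k)$ bits, and the column variables add up the chosen numbers. Bordering by many copies of $G$ and $H$ gives Theorem 3. Theorem 4 needs a border of linear size, which we obtain from random combinations of the rows of $G$.

Theorem 1 is proved in Section 2, Theorem 2 in Section 3, and Theorems 3 and 4 in Section 4.

## 2 Undecidability over the rationals

Throughout this section, $F$ is any field of characteristic zero. None of the constructions depends on $F$.

### 2.1 Encoding equations in rank two

An *elementary system* consists of equations $x+y=z$, $xy=z$, and $x=c$, where $x,y,z$ are variables, not necessarily distinct, and $c$ is a positive integer. Every integer polynomial system can be made elementary in polynomial time. To do so, write each equation as an equality of two nonzero polynomials with positive coefficients, and introduce a variable for each step of their evaluation.

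**Lemma 5 (Avoiding zero).** *Given an elementary system $\Phi$, one can construct in polynomial time an elementary system $\Phi'$ such that $\Phi$ has a solution in $F$ if and only if $\Phi'$ has a solution in $F\setminus\{0\}$.*

*Proof.* Introduce a variable $s$, and substitute $x=x'-s$ for each variable $x$. The three types of equations become
$$
x'+y'=z'+s,\qquad x'y'+s^2+s=sx'+sy'+z',\qquad c+s=x'.
$$
Make these elementary by introducing a variable for each constant, product, and partial sum, with one variable for the common value of the two sides. A solution of $\Phi'$ gives a solution of $\Phi$.

Conversely, a solution of $\Phi$ extends to a solution of $\Phi'$ for every $s\in F$. Each variable of $\Phi'$ is then a polynomial in $s$ whose leading coefficient is a positive integer. Hence all variables are nonzero for all but finitely many $s$. ∎

**Lemma 6 (Rank-two completion).** *Given an elementary system $\Phi'$, one can construct in polynomial time a partial integer matrix $P$ that has a completion of rank at most two over $F$ if and only if $\Phi'$ has a solution in $F\setminus\{0\}$.*

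*Proof.* Let the upper left $2\times2$ block of $P$ be the identity. Identify each row and each column of a completion with the vector of its first two entries. The completion has rank at most two exactly when every entry is the standard bilinear product of its row vector and its column vector. By specifying entries, we can therefore prescribe any coordinate of a vector and any product of a row with a column. We include a row and a column equal to $(1,-1)$, so that we can also require a vector to have equal coordinates.

**Variables.** For each variable $x$, add columns $\alpha_x=(*,0)$, $\beta_x=(0,*)$, and $\kappa_x=(1,*)$, where $*$ is unspecified. Add also a column $\gamma_x$ with equal coordinates. Add a row $\rho_x$ with equal coordinates whose products with $\alpha_x,\beta_x,\gamma_x$ are $1,1,2$. Finally, add a row $(*,1)$ whose products with $\alpha_x,\kappa_x$ are $1,0$. These conditions hold exactly when, for some $\bar x\ne0$, the last row is $(\bar x,1)$ and
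$$
\rho_x=(\bar x,\bar x),\quad \alpha_x=(1/\bar x,0),\quad \beta_x=(0,1/\bar x),\quad \gamma_x=(1/\bar x,1/\bar x),\quad \kappa_x=(1,-\bar x).
$$

**Equations.** Add one new row for each equation.

- For $x+y=z$, prescribe product $1$ with each of $\alpha_x,\beta_y,\gamma_z$. The first two conditions force the row to be $(\bar x,\bar y)$, and the third says $\bar x+\bar y=\bar z$.
- For $xy=z$, prescribe products $1,1,0$ with $\alpha_z,\beta_x,\kappa_y$. The row must be $(\bar z,\bar x)$, and the third condition says $\bar z=\bar x\bar y$.
- For $x=c$, take the row $(c,0)$ and prescribe product $1$ with $\alpha_x$.

All other entries are unspecified. The completions of rank at most two correspond exactly to the solutions in nonzero elements. ∎

### 2.2 Filling the missing entries

**Lemma 7 (From completion to rigidity).** *Given a partial rational matrix $P$, one can construct in polynomial time a square rational matrix $A$ and an integer $k$ such that $\operatorname{Rig}_F(A,2)\le k$ if and only if $P$ has a completion of rank at most two over $F$. Neither $k$ nor the size of $A$ depends on the values of the specified entries.*

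*Proof.* **Construction.** After adding unspecified rows or columns, assume that $P$ is $a\times a$. Set $M=65a^5$ and $N=aM$. Replace every row and every column by a group of $M$ copies. Call the unspecified positions of the resulting $N\times N$ matrix *fillers*, and let $k$ be their number. Obtain $A$ by writing $1/(i+j)$ in each filler $(i,j)$.

**Upper bound.** Replicating a completion of rank at most two gives a matrix of rank at most two that differs from $A$ only in fillers.

**Lower bound.** Suppose that no such completion exists, and let $\operatorname{rank}B\le2$. Choose one row or column independently and uniformly from each group. The selected submatrix of $B$ is not a completion of $P$, so it contains a changed position that is not a filler. Every position is selected with probability $1/M^2$. Thus $B$ changes at least $M^2$ positions that are not fillers.

Every square submatrix of the Cauchy matrix $(1/(i+j))$ is nonsingular. The unchanged fillers therefore contain no full $3\times3$ subgrid. By the Kővári–Sós–Turán theorem [13], there are at most $2^{1/3}N^{5/3}+2N\le4N^{5/3}$ of them. Since $M>64a^5$, we have $4N^{5/3}<M^2$, and so
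$$
\|A-B\|_0\ge M^2+k-4N^{5/3}>k. \qquad ∎
$$

*Proof of Theorem 1.* Lemmas 5–7 reduce polynomial systems to Matrix Rigidity with $r=2$. In the other direction, introduce an $m\times r$ matrix $U$ of variables, an $r\times n$ matrix $V$ of variables, and variables $\chi_{ij}$. The system
$$
\chi_{ij}^2=\chi_{ij},\qquad (1-\chi_{ij})\bigl((UV)_{ij}-A_{ij}\bigr)=0,\qquad \sum_{i,j}\chi_{ij}=k
$$
is solvable in $F$ exactly when $\operatorname{Rig}_F(A,r)\le k$. Clearing denominators proves (a).

For (b), fix a recursively enumerable, undecidable set $\mathcal H$ of positive integers. By the Davis–Putnam–Robinson–Matiyasevich theorem [16], there is an integer polynomial $f$ such that a positive integer $t$ lies in $\mathcal H$ exactly when $f(t,x_1,\dots,x_v)=0$ has an integer solution. Bhargava and Burungale [3, Theorem A] prove that $\mathbb Z$ is a coordinate projection of the set of rational solutions of a finite polynomial system over $\mathbb Q$. Impose a copy of that system on each $x_i$.

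This gives a fixed elementary system with a variable $x_0$ such that adding the equation $x_0=t$ yields a rationally solvable system exactly when $t\in\mathcal H$. Under Lemmas 5 and 6, the integer $t$ affects only the value of one specified entry of $P$. Lemma 7 therefore produces instances whose size $n_0$ and budget $k_0$ do not depend on $t$. Multiplying by $(2n_0)!$ makes the matrices integral. ∎

**Rank one.** We have $\operatorname{Rig}_{\mathbb Q}(A,1)=\operatorname{Rig}_{\mathbb R}(A,1)$, so Theorem 2 decides this case. Indeed, given a real matrix $uv^\top$, form the bipartite graph of the nonzero entries of $A$ that it preserves. In each component with an edge, multiply the row coordinates and divide the column coordinates by a common factor so that one of them equals $1$. All coordinates in the component become rational. Set the coordinates of isolated vertices to zero. Every preserved entry, zero or not, is still preserved.

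## 3 A subexponential algorithm

In this section $F\in\{\mathbb R,\mathbb C\}$. For $F=\mathbb C$, each variable stands for two real variables, and we replace each polynomial $f$ by $|f|^2$. We write $A[S,T]$ for the submatrix with rows $S$ and columns $T$.

**High-level idea.** We guess the few heavy rows and columns, bases for the light ones, and the changed positions in these bases. Once the new values at those positions are fixed, each light row and each light column can be optimized separately. The rank then depends only on a small core, formed by the bases and the heavy rows and columns.

### 3.1 Algebraic tools and dimension reduction

**Zero patterns.** The zero pattern of a family of polynomials at a point is the subfamily vanishing there. Consider $s$ rational polynomials of degree at most $D$ in $v$ real variables. All their zero patterns can be listed deterministically in time
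$$
(sD+1)^{O(v+1)} \tag{1}
$$
times a polynomial in the bit length of the coefficients [1, Theorem 13.22].

For a matrix $M$, let $\Delta_\ell(M)$ be the sum of the squared absolute values of its $\ell\times\ell$ minors. Thus $\operatorname{rank}M<\ell$ if and only if $\Delta_\ell(M)=0$.

The next lemma is due to Fomin et al. [9]. We include its short proof.

**Lemma 8 (Dimension reduction).** *In polynomial time, one can replace $A$ by a submatrix with at most $N=(r+1)(k+1)$ rows and at most $N$ columns, without changing whether $\operatorname{Rig}_F(A,r)\le k$.*

*Proof.* Extract $k+1$ disjoint layers of rows. Each layer is a basis of the rows not yet extracted, truncated to $r+1$ rows if the basis is larger. Discard all remaining rows. This cannot increase the rigidity.

Conversely, suppose that $k$ changes reduce the rank of the retained rows to at most $r$. Some layer is unchanged. It has at most $r$ rows, so it was not truncated, and it spans all discarded rows. The same changes therefore work for $A$. Repeat the procedure for the columns. ∎

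From now on $m,n\le N$.

### 3.2 Templates and plans

Suppose that $r^3<k$, and set $\tau=\sqrt{k/r}$. Then $\tau\ge r$ and $k/\tau=r\tau$. A *template* consists of:

- sets $I\subseteq[m]$ and $J\subseteq[n]$ whose complements $\bar I,\bar J$ have size at most $r\tau$;
- sets $R\subseteq I$ and $C\subseteq J$ of size at most $r$;
- a set $Z\subseteq(R\times[n])\cup([m]\times C)$ of at most $2r\tau$ positions.

There are $N^{O(r\tau)}$ templates. For $\xi\in F^Z$, let $A_\xi$ be $A$ with the entries in $Z$ replaced by $\xi$.

For $i\in I$, a set $S$ with $C\subseteq S\subseteq[n]$ is *feasible for row $i$ at $\xi$* if $A_\xi[i,S]$ lies in the row space of $A_\xi[R,S]$. For $j\in J$, a set $T$ with $R\subseteq T\subseteq[m]$ is *feasible for column $j$ at $\xi$* if $A_\xi[T,j]$ lies in the column space of $A_\xi[T,C]$.

A *plan* $\pi$ consists of a set $S_i$ for each $i\in I$ and a set $T_j$ for each $j\in J$. It *covers* the positions in the sets $\{i\}\times S_i$ and $T_j\times\{j\}$. Let $\operatorname{loss}(\pi)$ be the number of uncovered positions outside $\bar I\times\bar J$.

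For $Y\in F^{\bar I\times\bar J}$, the *core* $K(\xi,Y)$ is the matrix $A_\xi[R\cup\bar I,\,C\cup\bar J]$ with its $\bar I\times\bar J$ block replaced by $Y$. Define
$$
\operatorname{cost}(\pi,Y)=|Z|+\operatorname{loss}(\pi)+\|Y-A[\bar I,\bar J]\|_0.
$$

**Lemma 9 (Gluing).** *If all sets of $\pi$ are feasible at $\xi$ and $\operatorname{rank}K(\xi,Y)\le r$, then $\operatorname{Rig}_F(A,r)\le\operatorname{cost}(\pi,Y)$.*

*Proof.* Choose coefficient vectors $\alpha_i$ and $\beta_j$ with
$$
A_\xi[i,S_i]=\alpha_iA_\xi[R,S_i],\qquad A_\xi[T_j,j]=A_\xi[T_j,C]\beta_j,
$$
taking the corresponding unit vectors when $i\in R$ or $j\in C$. Define
$$
B_{ij}=\begin{cases}\alpha_iA_\xi[R,j], & i\in I,\\ A_\xi[i,C]\beta_j, & j\in J,\\ Y_{ij}, & i\in\bar I,\ j\in\bar J.\end{cases}
$$
On $I\times J$, the first two expressions both equal $\alpha_iA_\xi[R,C]\beta_j$, because $R\subseteq T_j$ and $C\subseteq S_i$. Thus $B$ is well defined. It agrees with $A_\xi$ in the rows $R$, in the columns $C$, and at every covered position.

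The rows of $B$ in $I$ are combinations of its rows in $R$, and its columns in $J$ are combinations of its columns in $C$. Deleting the rows $I\setminus R$ and then the columns $J\setminus C$ therefore preserves the rank. What remains is $K(\xi,Y)$, so $\operatorname{rank}B\le r$. Outside $\bar I\times\bar J$, every position where $B$ differs from $A$ is uncovered or lies in $Z$. ∎

**Lemma 10 (Local choices suffice).** *If $\operatorname{Rig}_F(A,r)\le k$, then there are a template, a vector $\xi^*$, and a matrix $Y^*$ with the following properties.*

1. *The core $K(\xi^*,Y^*)$ has rank at most $r$.*
2. *Every row in $I$ and every column in $J$ has a feasible set at $\xi^*$ that omits at most $\tau$ indices.*
3. *Every plan $\pi$ whose sets are feasible at $\xi^*$ and of maximum cardinality satisfies $\operatorname{cost}(\pi,Y^*)\le k$.*

*Proof.* Fix $B^*$ of rank at most $r$ with $\|A-B^*\|_0\le k$. Let $I$ and $J$ consist of the rows and columns with at most $\tau$ changes. Their complements have size at most $k/\tau=r\tau$. Let $R\subseteq I$ index a basis of the rows of $B^*$ in $I$, and let $C\subseteq J$ index a basis of its columns in $J$. Let $Z$ be the set of changed positions in the rows $R$ and the columns $C$. This defines a template.

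Take $\xi^*$ and $Y^*$ from $B^*$. The core is a submatrix of $B^*$, which gives property 1. For $i\in I$, let $S_i^*$ be the set of columns where row $i$ of $B^*$ agrees with $A_{\xi^*}$. Define $T_j^*$ in the same way for $j\in J$. These sets are feasible and give property 2.

Now consider a plan as in property 3. Since $|S_i|\ge|S_i^*|$, it covers at least $\sum_{i\in I}|S_i^*|$ positions of $I\times[n]$.

Fix $j\in J$, and let $c\in F^m$ be a combination of the columns $C$ of $B^*$ that witnesses the feasibility of $T_j$. Both $c$ and column $j$ of $B^*$ lie in the column space of $B^*$, and they agree on $R$. The rows $R$ span the rows $I$, so these two vectors agree on all of $I$. Hence $T_j\cap I\subseteq T_j^*\cap I$. Since $|T_j|\ge|T_j^*|$, it follows that
$$
|T_j\cap\bar I|\ge|T_j^*\cap\bar I|.
$$
So the plan covers at least $\sum_{j\in J}|T_j^*\cap\bar I|$ positions of $\bar I\times J$.

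Consequently, $\operatorname{loss}(\pi)$ is at most the number of positions outside $\bar I\times\bar J$ where $B^*$ differs from $A_{\xi^*}$. These positions, the set $Z$, and the changes inside $\bar I\times\bar J$ partition the changes made by $B^*$. ∎

### 3.3 The algorithm and its running time

*Proof of Theorem 2.* Apply Lemma 8, and note that $N\le(r+k)^2$.

**Large rank.** Suppose that $r^3\ge k$. We try every set $Z$ of at most $k$ positions and replace its entries by variables $\xi$. (Bentert et al. [2] obtain a bound of a similar form for Euclidean distances.) We must decide whether $\Delta_{r+1}(A_\xi)$ has a zero. This polynomial has degree at most $2r+2$ in at most $2k$ real variables. By the Cauchy–Binet formula, it is the coefficient of $t^{r+1}$ in $\det(\mathrm{Id}+tA_\xi\overline{A_\xi}^{\top})$. We can therefore evaluate it in polynomial time and interpolate it from at most $(2r+3)^{2k}$ values. By (1), the total time is $N^{O(k)}L^{O(1)}$.

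**Small rank.** Suppose that $r^3<k$. Perform the following steps for every template.

1. List the zero patterns, as $\xi$ varies, of all minors of $A_\xi$ of order at most $r+1$.
2. For each pattern, form a plan $\pi$ by choosing a largest feasible set for each row in $I$ and each column in $J$. Search only among sets that omit at most $\tau$ indices, and discard the pattern if a search fails.
3. For each resulting plan, accept if there exist $\xi,Y$ such that all sets of $\pi$ are feasible at $\xi$, the core $K(\xi,Y)$ has rank at most $r$, and $\operatorname{cost}(\pi,Y)\le k$.

Step 2 is well defined. A set $S\supseteq C$ is feasible for row $i$ exactly when
$$
\operatorname{rank}A_\xi[R\cup\{i\},S]=\operatorname{rank}A_\xi[R,S], \tag{2}
$$
and the pattern determines both ranks. The same holds for columns. In Step 3, $\xi$ is not required to realize the pattern from Step 1.

If the algorithm accepts, then $\operatorname{Rig}_F(A,r)\le k$ by Lemma 9. Conversely, on a yes-instance, consider the template of Lemma 10 and the pattern of $\xi^*$. By property 2, Step 2 finds feasible sets of maximum cardinality. By properties 1 and 3, the pair $\xi^*,Y^*$ passes Step 3.

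**Running time.** Step 1 involves $N^{O(r)}$ polynomials of degree $O(r)$ in $O(r\tau)$ variables. By (1), it takes time $N^{O(r^2\tau)}L^{O(1)}$ and produces $N^{O(r^2\tau)}$ patterns. Step 2 takes time $N^{O(r+\tau)}$ per pattern.

For Step 3, write the core as $UV$, where $U$ has $r$ columns and $V$ has $r$ rows. Together with $\xi$, this uses $O(r\tau+r(r+r\tau))=O(r^2\tau)$ variables. Consider the following polynomials:

- the entries of $UV-A_\xi[R\cup\bar I,\,C\cup\bar J]$;
- $\Delta_1,\dots,\Delta_{r+1}$ of the two matrices in (2) for every set $S_i$, and of their analogues for every set $T_j$.

There are only $N^{O(1)}$ of them, they have degree $O(r)$, and they can be expanded in time $N^{O(r)}L^{O(1)}$. Their zero pattern determines whether the plan is feasible at $\xi$ and whether $UV$ has the form $K(\xi,Y)$. It also determines $\|Y-A[\bar I,\bar J]\|_0$. Hence Step 3 takes time $N^{O(r^2\tau)}L^{O(1)}$ per plan, again by (1).

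Summing over all templates and patterns gives time $N^{O(r^2\tau)}L^{O(1)}$, and $r^2\tau=r^{3/2}\sqrt k$. ∎

## 4 Matching lower bounds

We reduce from Subset Sum with $\eta$ positive integers and a positive target $\theta$. The textbook reduction from 3-SAT uses a number of integers linear in the number of variables and clauses. By the sparsification lemma [11], ETH therefore excludes algorithms with running time $2^{o(\eta)}$ times a polynomial in the input length. Randomized ETH excludes such randomized algorithms as well.

### 4.1 A linear fitting problem

For integer matrices $G$, $H$, $D$ of sizes $g\times n$, $m\times h$, and $m\times n$, let
$$
\delta=\min_{X,Y}\|D-XG-HY\|_0.
$$
This value is the same over $\mathbb Q$, $\mathbb R$, and $\mathbb C$, since it depends only on which rational linear systems are solvable. We call column $G_j$ the *label* of column $j$, and row $H_i$ the *label* of row $i$. Position $(i,j)$ carries the linear form
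$$
\phi_{i,j}=\langle x_i,G_j\rangle+\langle H_i,y_j\rangle
$$
in the rows $x_i$ of $X$ and the columns $y_j$ of $Y$. Let $\nu$ be the dimension of the span of these forms, so that $\nu\le gm+hn$. Set $k=mn-\nu-1$.

A set of positions is *dependent* if its forms are linearly dependent. It is *consistent* if the equations $\phi_e=D_e$ at its positions have a common solution. We have
$$
\delta\le k\iff\text{some set of positions is consistent and dependent.} \tag{3}
$$
Indeed, any $\nu+1$ positions are dependent. Conversely, a consistent set stays consistent when we add a position whose form lies outside the span of its forms. Extending a consistent dependent set in this way to a spanning set gives at least $\nu+1$ positions.

Encodings of Subset Sum by linear dependence go back at least to Khachiyan [12]. We need one that fits many numbers into a small matrix.

**Lists.** Fix positive integers $p,h,b$. Set $q=2^b$, $w=pq$, and $g=p+1$, and assume $\eta\le hwpb$. Divide the input numbers into groups of size at most $b$, indexed by $\gamma=(\ell,t,c)\in[h]\times[w]\times[p]$. For each group, list its distinct subset sums, including zero. Pad the list with integers larger than $\theta$ to obtain $q$ distinct values $\lambda_\gamma(1),\dots,\lambda_\gamma(q)$. The Subset Sum instance is solvable exactly when there are choices $s_\gamma\in[q]$ with
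$$
\sum_\gamma\lambda_\gamma(s_\gamma)=\theta. \tag{4}
$$

**Rows and columns.** Number the coordinates of $\mathbb Z^g$ from $0$ to $p$. Write $e_i$ for unit vectors and $\mathbf 1$ for all-ones vectors.

- There is a row $(\ell,u)$ with label $e_\ell$ for each $\ell\in[h]$ and $u\in[2w]$. There is one more row $*$, with label $\mathbf 1$.
- There is a *list column* $(c,s)$ with label $e_c$ for each $c\in[p]$ and $s\in[q]$.
- There are *path columns* $0,1,\dots,2w$. The even ones have label $\mathbf 1$, and the odd ones have label $e_0$.
- There may be *extra columns* with arbitrary integer labels.

Thus $m=2hw+1$, and $n=3w+1$ if there are no extra columns. The matrices $G$ and $H$ have ranks $g$ and $h$.

**Entries.** The *path positions* of row $(\ell,u)$ lie in columns $u-1$ and $u$, and those of row $*$ lie in columns $0$ and $2w$. They hold the entry $0$, except that $D_{*,2w}=\theta$.

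For $\gamma=(\ell,t,c)$, write $\gamma^+=(\ell,2t-1)$ and $\gamma^-=(\ell,2t)$. The *twin* $(\gamma,s)$ is the pair of positions in rows $\gamma^+,\gamma^-$ and column $(c,s)$. Positions that are neither path positions nor in a twin are *fillers*. Assign to every twin and every filler its own number $\mu$ from $\beta,\beta^2,\dots,\beta^{mn}$. A filler holds $\mu$. The twin $(\gamma,s)$ holds $\mu+\lambda_\gamma(s)$ in row $\gamma^+$ and $\mu$ in row $\gamma^-$.

Here $\beta=mn\Gamma\Lambda+1$. The integer $\Lambda$ is the largest absolute value among $\theta$, the list values, and the label entries, and $\Gamma=(mn)!\,\Lambda^{mn}$. All entries have bit length polynomial in $m$, $n$, and $\log\Lambda$.

**Lemma 11 (Reduction from Subset Sum).** *For any choice of extra columns, $\delta\le k$ if and only if (4) has a solution.*

*Proof.* For a row $i=(\ell,u)$ and a twin $(\gamma,s)$, the labels give
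$$
\phi_{i,u}-\phi_{i,u-1}=y_{u,\ell}-y_{u-1,\ell}+(-1)^u\sum_{c=1}^px_{i,c}, \tag{5}
$$
$$
\phi_{\gamma^+,(c,s)}-\phi_{\gamma^-,(c,s)}=x_{\gamma^+,c}-x_{\gamma^-,c}. \tag{6}
$$

**From a solution to a dependence.** Given a solution of (4), take all path positions and the twins $(\gamma,s_\gamma)$. Summing (5) and (6) gives
$$
\sum_{i=(\ell,u)}(\phi_{i,u}-\phi_{i,u-1})+\sum_\gamma\bigl(\phi_{\gamma^+,(c,s_\gamma)}-\phi_{\gamma^-,(c,s_\gamma)}\bigr)=\phi_{*,2w}-\phi_{*,0}. \tag{7}
$$
Thus the set is dependent.

To satisfy its equations, set $x_*=0$ and $y_0=0$, and set $y_j=0$ for all list columns. Choose the coordinates $x_{\gamma^\pm,c}$ to satisfy the selected twins. Next choose $y_1,\dots,y_{2w}$ in order so that every expression (5) vanishes. Then choose $x_{i,0}$ so that $\phi_{i,u}=0$ for each $i=(\ell,u)$. Only the equation at $(*,2w)$ remains, and it follows from (4) and (7). By (3), $\delta\le k$.

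**From a dependence to a solution.** Suppose that $\delta\le k$. By (3), there is a consistent set that is minimally dependent. By Cramer's rule, it supports a nonzero integer vector $z$ with $\sum_ez_e\phi_e=0$ and $|z_e|\le\Gamma$. Consistency gives $\sum_ez_eD_e=0$.

This sum is an integer polynomial in $\beta$ whose coefficients have absolute value less than $\beta$, so all the coefficients vanish. Hence $z$ is zero on fillers and takes opposite values on the two positions of each twin. Write $z_\gamma(s)$ for its value in row $\gamma^+$ of the twin $(\gamma,s)$. The constant coefficient gives
$$
\sum_{\gamma,s}z_\gamma(s)\lambda_\gamma(s)+z_{*,2w}\,\theta=0. \tag{8}
$$

We now compare coefficients in $\sum_ez_e\phi_e=0$. The variable $x_{i,0}$ shows that the two path positions of row $i$ have opposite values. Put $\zeta=z_{*,0}=-z_{*,2w}$. The variables $y_{0,\ell},y_{1,\ell},\dots$ then show, by induction on $u$, that row $(\ell,u)$ has value $-\zeta$ in column $u-1$ and value $\zeta$ in column $u$. Finally, the variable $x_{\gamma^+,c}$ gives
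$$
\sum_sz_\gamma(s)=\zeta\qquad\text{for every }\gamma.
$$

For each $\gamma$, a consistent set contains at most one whole twin $(\gamma,s)$, by (6) and because the list values are distinct. So at most one term of this sum is nonzero. If $\zeta=0$, it follows that $z=0$, a contradiction. Thus each $\gamma$ has exactly one index $s_\gamma$ with $z_\gamma(s_\gamma)\ne0$, and this value is $\zeta$. Dividing (8) by $\zeta$ gives (4). ∎

### 4.2 The optimal exponent

*Proof of Theorem 3.* **Bordering.** Use no extra columns. We protect $G$ and $H$ by replication, as is standard in reductions from decoding to rigidity [6, 9]. Let $G'$ consist of $k+1$ copies of $G$ stacked vertically, and let $H'$ consist of $k+1$ copies of $H$ side by side. Set
$$
A=\begin{pmatrix}0&G'\\H'&D\end{pmatrix},\qquad r=g+h.
$$
If $D$ is replaced by $XG+HY$, then row and column operations clear this block, and the rank is $r$. Hence $\operatorname{Rig}_F(A,r)\le\delta$.

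Conversely, suppose that at most $k$ changes reduce the rank to at most $r$. The rows of $A$ through some copy of $G$ are unchanged, and so are the columns through some copy of $H$. The modified matrix thus contains $\begin{pmatrix}0&G\\H&D'\end{pmatrix}$ with $\|D-D'\|_0\le k$. Change bases so that $G=(\mathrm{Id}\ \ 0)$ and $H=(\mathrm{Id}\ \ 0)^\top$. The rank of this submatrix is $g+h$ plus the rank of the lower right $(m-h)\times(n-g)$ block of $D'$. That block must vanish, which means that $D'=XG+HY$ for some $X,Y$. So $\delta\le k$.

By Lemma 11, $\operatorname{Rig}_F(A,r)\le k$ exactly when the Subset Sum instance is solvable.

**Parameters.** Take $h=p$. Then $r=2p+1\le3p$, and the construction accommodates $p^3qb$ numbers. We have $m=2pw+1$, $n=3w+1$, and $g\le w$. Therefore
$$
pw^2\le(2pw+1)(2w+1)-p(3w+1)-1\le k\le mn\le12pw^2,
$$
that is, $p^3q^2\le k\le12p^3q^2$.

For $\alpha<1/3$, let $p=\lfloor q^{2\alpha/(1-3\alpha)}\rfloor$, and take the least $b\ge1$ with $p^3qb\ge\eta$. Increasing $b$ by one multiplies $p^3qb$ by at most a constant, so $p^3qb=\Theta(\eta)$. The inequalities $p^{1-3\alpha}\le q^{2\alpha}\le(2p)^{1-3\alpha}$ give $p\le k^\alpha=O(p)$. Thus $r\le3k^\alpha$ and
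$$
k^{(1+3\alpha)/2}\log k=\Theta\bigl(p^{3/2}\sqrt{p^3q^2}\cdot b\bigr)=\Theta(\eta).
$$
For $\alpha=1/3$, take $b=1$ and the least $p$ with $2p^3\ge\eta$. Then $r\le3k^{1/3}$ and $k=\Theta(\eta)$.

In both cases the reduction takes polynomial time. An algorithm with either of the stated running times would therefore contradict ETH. ∎

### 4.3 A border of linear size

The matrix in the preceding proof is much larger than $D$. For Theorem 4, we replace the copies of $G$ by generic combinations of its rows. Arguments from algebraic independence and elimination are familiar in constructions of rigid matrices [14]. Here we need them to give the exact value of the rigidity.

Let $H$ be a single all-ones column, and set $T=40n$. For a $T\times g$ matrix $W$, define
$$
A_W=\begin{pmatrix}0_{T\times T}&WG\\ \mathbf 1_{m\times T}&D\end{pmatrix}.
$$
If $D$ is replaced by $XG+HY$, then all rows lie in the span of the $g$ rows of $(0\ \ G)$ and the row $(\mathbf 1^\top\ \ Y)$. Thus $\operatorname{Rig}_F(A_W,g+1)\le\delta$ for every real $W$, where we extend the definition of rigidity to real matrices.

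**Lemma 12 (Generic border).** *Suppose that $m\le n$, and that $xG$ has at most $n/5$ zero entries for every nonzero $x\in\mathbb C^g$. If the entries of $W$ are real and algebraically independent over $\mathbb Q$, then $\operatorname{Rig}_{\mathbb C}(A_W,g+1)=\delta$.*

*Proof.* Let $B$ be a closest complex matrix of rank at most $g+1$. Suppose that it makes $c_0$ changes in the left $T$ columns, $c_1$ changes in $WG$, and $c_2$ changes in $D$. Then $c_0+c_1+c_2\le\delta\le mn\le n^2$.

**Removing heavily changed rows and columns.** Choose a left column $j_0$ with $a\le c_0/T<m$ changes. Some bottom row of $B$ has entry $1$ in this column. Hence the vectors in the row space of $B$ that vanish at $j_0$ form a space $\mathcal B$ of dimension at most $g$.

Let $J$ be the set of right columns with at most $10n$ changes in $WG$. Let $I$ be the set of top rows that are unchanged at $j_0$ and have at most $n/10$ changes in $WG$. Then
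$$
n-|J|\le\frac{c_1}{10n}\le\frac n{10},\qquad |I|\ge T-a-10n\ge29n.
$$
Let $G_J$ consist of the columns $J$ of $G$, and let $\mathcal U\subseteq\mathbb C^J$ be its row space. For $x\neq0$, the vector $xG_J$ has more than $n/5$ nonzero entries. In particular, $\dim\mathcal U=g\le n$. Let $\mathcal V$ be the row space of $B[I,J]$. The rows $I$ of $B$ lie in $\mathcal B$, so $\dim\mathcal V\le g$.

We claim that $\mathcal V=\mathcal U$. Suppose otherwise, and set $d=g-\dim(\mathcal U\cap\mathcal V)\ge1$.

**Counting parameters.** The space $\mathcal U\cap\mathcal V$ is cut out of $\mathcal U\cong\mathbb C^g$ by $d$ linear equations. It spans $\mathcal V$ together with at most $d$ further vectors. Thus $\mathcal V$ is defined over a field $\mathbb K$ of transcendence degree at most $dg+dn\le2dn$ over $\mathbb Q$.

For $i\in I$, let $Z_i\subseteq J$ be the set of columns in $J$ where row $i$ is changed. Let $\mathbb C^{Z_i}\subseteq\mathbb C^J$ be the space of vectors supported on $Z_i$. The space
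$$
\mathcal K_i=\{x\in\mathbb C^g: xG_J\in\mathcal V+\mathbb C^{Z_i}\}
$$
is defined over $\mathbb K$ and contains row $i$ of $W$. Write its dimension as $g-d_i$. The field generated by $\mathbb K$ and the entries of $W$ then has transcendence degree at most $2dn+Tg-\sum_{i\in I}d_i$. This degree is at least $Tg$, so
$$
\sum_{i\in I}d_i\le2dn.
$$
At most $8n$ rows have $d_i\ge d/4$. Hence the set $I'=\{i\in I:d_i<d/4\}$ has at least $21n$ elements.

**Comparing two rows.** Let $\mathcal E_i=(\mathcal U+\mathcal V)\cap\mathbb C^{Z_i}$. The space $\mathcal K_iG_J$ has dimension $g-d_i$ and lies in $\mathcal V+\mathcal E_i$. Its intersection with $\mathcal V$ is $\mathcal U\cap\mathcal V$, which has dimension $g-d$. Therefore
$$
\dim\mathcal E_i\ge d-d_i>3d/4\qquad(i\in I'). \tag{9}
$$
For $i,i'\in I$, the space $\mathcal E_i+\mathcal E_{i'}$ is supported on at most $n/5$ coordinates, so it meets $\mathcal U$ only in zero. Since $\dim(\mathcal U+\mathcal V)\le g+d$, we obtain
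$$
\dim(\mathcal E_i+\mathcal E_{i'})\le d. \tag{10}
$$

Fix $i\in I'$. Choose a set $Q\subseteq J$ of $\dim\mathcal E_i\le d$ coordinates onto which $\mathcal E_i$ projects injectively. Each coordinate in $J$ belongs to at most $10n$ of the sets $Z_{i'}$. By averaging over $I'$, some $i'\in I'$ has $|Q\cap Z_{i'}|\le d/2$. It follows that $\dim(\mathcal E_i\cap\mathcal E_{i'})\le d/2$. By (9), we get $\dim(\mathcal E_i+\mathcal E_{i'})>d$, contrary to (10). This proves the claim.

**Extracting a linear fit.** The restriction of $\mathcal B$ to $J$ contains $\mathcal V=\mathcal U$ and has dimension at most $g$, so it equals $\mathcal U$. Any two bottom rows of $B$ that are unchanged at $j_0$ differ by an element of $\mathcal B$. Hence there are $X,Y$ such that $XG+HY$ agrees with $B$ on these rows in the columns $J$. Counting every other position of $D$ as a disagreement gives
$$
\delta\le c_2+an+m(n-|J|)\le c_2+c_0+c_1. \qquad ∎
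$$

*Proof of Theorem 4.* **Upper bound.** Try each set of at most $k$ positions. The existence of a product $UV$ of inner dimension $r$ that agrees with $A$ elsewhere is expressed by one real equation of degree four in $O(n^2)$ variables. There are at most $2^{n^2}$ sets, so (1) gives total time $2^{O(n^2)}L^{O(1)}$.

**Construction.** Use Section 4.1 with $h=b=1$ and the least $p$ such that $2p^2\ge\eta$. Then $H$ is an all-ones column, $m=4p+1$, and there are $6p+1$ list and path columns. Add extra columns with labels $(1,j,\dots,j^p)$ for $j=1,2,\dots$ until $n=40p$. For $x\ne0$, the vector $xG$ vanishes in at most $p$ extra columns. It therefore has at most $7p+1\le n/5$ zero entries, and Lemma 12 applies.

**Choosing an integer border.** Call a real matrix $W$ *bad* if $\operatorname{Rig}_{\mathbb C}(A_W,g+1)<\delta$. The bad set is a union of $2^{O(n^2)}$ sets, one for each choice of fewer than $\delta$ positions. Each is a projection of the real zero set of one quartic in $O(n^2)$ variables. By quantifier elimination [1, Theorem 14.16], the bad set is a Boolean combination of sign conditions on $2^{n^{O(1)}}$ nonzero polynomials of degree $2^{n^{O(1)}}$. Their product $\Pi$ has degree at most $2^{n^\kappa}$ for an absolute integer constant $\kappa$.

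Matrices with algebraically independent entries are dense, so the bad set has empty interior by Lemma 12. At a point where $\Pi\ne0$, all the signs are locally constant. Hence $\Pi$ vanishes on the bad set. Choose the entries of $W$ independently and uniformly from $\{1,\dots,2^{n^\kappa+4}\}$. By the Schwartz–Zippel lemma, $W$ is bad with probability at most $1/16$.

If $W$ is not bad, then $\operatorname{Rig}_F(A_W,g+1)=\delta$ for both $F=\mathbb R$ and $F=\mathbb C$. By Lemma 11, comparing this value with $k$ decides the Subset Sum instance. Adding zero rows does not affect the rigidity and makes the matrix square, of order $41n=O(\sqrt\eta)$. Its entries have polynomial bit length. An algorithm whose exponent is subquadratic in the order would therefore contradict randomized ETH. ∎

## Conclusion

Rational matrix rigidity is undecidable already at rank two. Under ETH, real and complex rigidity have exponent $\Theta(r^{3/2}\sqrt k\log k)$ for ranks polynomially below $k^{1/3}$. Two gaps remain. Around and above $r=k^{1/3}$, our upper and lower exponents differ by a logarithmic factor. Also, Theorem 3 uses rank at least three, so it does not exclude time $2^{O(\sqrt k)}L^{O(1)}$ for ranks one and two.

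## AI statement

This manuscript, including its proofs, was written by Claude (Anthropic).
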